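# A Short Hardness Proof for Minimum Temporal Spanners in Happy Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A temporal spanner is a spanning subgraph of a temporal graph in which all vertices still reach each other along time-respecting paths. Casteigts, Döring, Molter, and Zehavi proved that finding a smallest one is NP-hard, and W[1]-hard for the vertex cover number, even if every edge appears once and adjacent edges never appear together. We give a short, self-contained proof of this theorem. Our graph consists of disjoint *rows*, which appear early, disjoint *columns*, which appear late, and two stars. A path that avoids the stars follows one row and then one column, so correctness reduces to counting the vertices used in each row and column. We also give a compact presentation of the accompanying XP-algorithm.

## 1 Introduction

Every connected graph on $N$ vertices can be thinned out to a spanning tree with $N-1$ edges. This fails when edges are available only at given times and paths must respect these times. A *temporally connected* graph may contain no temporally connected spanning tree [10], and it may need a quadratic number of its edges to stay connected [2]. The problem Minimum Temporal Spanner asks how few edges suffice for a given input.

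The problem has several variants: times along a path may or may not be allowed to repeat, and one may count edges or edge appearances. All variants agree on the *happy* graphs of Casteigts, Corsini, and Sarkar [6], so hardness on this class covers them all.

**Known Results.** Hardness was first shown for individual variants [1, 2, 5]. Casteigts, Döring, Molter, and Zehavi [7] then proved NP-hardness on happy graphs, together with W[1]-hardness and an XP-algorithm for the vertex cover number. Theirs is the only earlier proof of this hardness theorem that we know of.

Their reduction encodes a clique by selection and consistency gadgets, and adds a third gadget to connect all remaining pairs of vertices. The third gadget accounts for much of the proof. It has four hubs, two families of auxiliary vertices, and three kinds of exceptional vertices. Both temporal connectivity and the necessity of its edges are checked class by class.

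**Contributions.** In Section 3 we prove the same theorem without this case analysis. Two changes make this possible.

- The same terminals serve as sources and as targets, and they lie on a cycle whose edges are alternately early and late. Two stars then connect everything else, with no exceptional vertices.
- Every terminal has one row and one column, and all rows and columns have the same shape. A single observation describes all relevant paths, and a single count gives soundness.

We keep from [7] the mechanism that compares two selected vertices through a threshold vertex, and the use of a tight budget. For cliques of size $k$, our vertex cover has size $O(k^4)$ rather than $O(k^3)$, which does not affect the theorem. The only external result we need is the hardness of Clique.

Section 4 is independent of Section 3. It presents the algorithm of [7] with less bookkeeping.

**Further Related Work.** Extra vertices attached by very early and very late edges already occur in the reductions of Axiotis and Fotakis [2]. Our rows and columns resemble a criterion used by Bellitto, Bouton Popper, and Escoffier [4]: with two time steps and non-strict paths, a graph is temporally connected when every component of the first step meets every component of the second. Encoding a clique by inequalities is familiar from Grid Tiling with $\le$ [11]. On the structural side, Baligacs [3] recently showed that temporal cliques have spanners of linear size.

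## 2 Preliminaries and Problem Definition

We write $[n]=\{1,\dots,n\}$. A *temporal graph* is an undirected graph, its *underlying graph*, whose edges carry positive integer time labels. It is *happy* if each edge has exactly one label and edges with a common endpoint have different labels. We consider only happy graphs.

A path is *temporal* if its labels increase. Every walk with non-decreasing labels contains a temporal path with the same ends, obtained by cutting out closed subwalks. A temporal graph is *temporally connected* (TC) if it has a temporal path from every vertex to every other vertex. A *temporal spanner* is a TC spanning subgraph.

> **Minimum Temporal Spanner**
>
> *Input:* A TC temporal graph $\mathcal G$ and an integer $\kappa$.
>
> *Question:* Does $\mathcal G$ have a temporal spanner with at most $\kappa$ edges?

Clique asks whether a graph $G=([n],E)$ has $k$ pairwise adjacent vertices. It is NP-hard [9] and W[1]-hard when parameterized by $k$ [8]. We may assume $2\le k\le n$ and $E\ne\emptyset$.

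## 3 Hardness for Happy Temporal Graphs

**Theorem 3.1** (Casteigts, Döring, Molter, and Zehavi [7]). *On happy temporal graphs, Minimum Temporal Spanner is NP-hard, and it is W[1]-hard when parameterized by the vertex cover number of the underlying graph.*

Informally, we first express Clique by inequalities, each between a row variable $x_i$ and a column variable $y_j$. We then build a graph in which a temporal path from terminal $v_i$ to terminal $v_j$ must visit values of $x_i$ and $y_j$ that satisfy their inequality. The budget pays for only one value per variable.

**Notation.** Indices $i,j\in[m]$ are taken modulo $m$. A pair $(i,j)$ is *active* if $j\notin\{i,i+1\}$. Each row index and each column index occurs in $m-2$ active pairs.

A *comparison system of order $m\geq 3$* has variables $x_i\in X_i$ and $y_j\in Y_j$ with finite domains. For every active pair it has one constraint
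$$f_{ij}(x_i)\le g_{ij}(y_j),\qquad\text{where } f_{ij}\colon X_i\to[n],\quad g_{ij}\colon Y_j\to[n].$$
We require each constraint to be satisfiable on its own. A *solution* satisfies all constraints at once.

**Lemma 3.2.** *Given $G$ and $k$, one can compute in polynomial time a comparison system of order $m=k^2+k+1$ that has a solution if and only if $G$ has a clique of size $k$.*

*Proof.* Let every $X_i$ be a copy of $[n]$ and every $Y_j$ a copy of $\{(p,q):\{p,q\}\in E\}$. Rename $x_1,\dots,x_{2k}$ as $a_1,b_1,\dots,a_k,b_k$. Rename the $k(k-1)$ variables $y_{2k+2},\dots,y_m$ as $(p_{st},q_{st})$, for distinct $s,t\in[k]$. For all such $s,t$, require
$$a_s\le p_{st}\le b_s\qquad\text{and}\qquad b_t\le q_{st}\le a_t. \tag{1}$$
Each inequality concerns a different active pair and is satisfiable on its own. Those with the row variable on the larger side are turned around by applying $u\mapsto n+1-u$ to both sides. For all other active pairs, let $f_{ij}$ and $g_{ij}$ be constantly $1$.

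The chains in (1) give $a_s\le b_s\le a_s$ for every $s$. So in a solution all of (1) holds with equality, and $a_s=p_{st}$ is adjacent to $a_t=q_{st}$ whenever $s\ne t$. Conversely, a clique $\{a_1,\dots,a_k\}$ gives a solution with $b_s=a_s$ and $(p_{st},q_{st})=(a_s,a_t)$. ∎

We now turn a comparison system into an instance $(\mathcal G,\kappa)$.

**Vertices.** Take a cycle $v_1h_1v_2h_2\cdots v_mh_m$, and call the $v_i$ *terminals*. The other vertices form the set $I$ of *inner vertices*. They are:

- the elements of the sets $X_i$ and $Y_j$, which we take to be pairwise disjoint;
- for each active pair $(i,j)$, two vertices $r_{ij},c_{ij}$ and a set $Z_{ij}=\{z_{ij}^1,\dots,z_{ij}^n\}$.

**Edges.** The table lists all edges, including those of the cycle. Here $w\in I$, $x\in X_i$, $y\in Y_j$, and $\ell\in[n]$, and double indices range over active pairs.

| Phase | Edge | Key | Belongs to |
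|:-:|:-:|:-:|:--|
| 1 | $w\,h_1$ | | early star |
| 2 | $v_i\,h_i$ | | row $R_i$ |
| 3 | $v_i\,x$ | | row $R_i$ |
| 4 | $x\,r_{ij}$ | $f_{ij}(x)$ | row $R_i$ |
| 4 | $r_{ij}\,z_{ij}^\ell$ | $\ell+\frac12$ | row $R_i$ |
| 5 | $z_{ij}^\ell\,c_{ij}$ | $\ell-\frac12$ | column $C_j$ |
| 5 | $c_{ij}\,y$ | $g_{ij}(y)$ | column $C_j$ |
| 6 | $y\,v_j$ | | column $C_j$ |
| 7 | $h_{j-1}\,v_j$ | | column $C_j$ |
| 8 | $h_2\,w$ | | late star |

Sort the edges by phase and then by key, breaking ties arbitrarily, and label them $1,2,3,\dots$ in this order. No edge is listed twice and all labels differ, so $\mathcal G$ is happy.

A *route* for an active pair $(i,j)$ is a path
$$v_i,\ x,\ r_{ij},\ z_{ij}^\ell,\ c_{ij},\ y,\ v_j.$$
By the choice of keys, it is temporal if and only if $f_{ij}(x)\le\ell\le g_{ij}(y)$.

**Budget.** Let $\kappa=2|I|+2m(2m-2)$. This pays for the two stars and for $2m-2$ edges in each row and each column.

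The construction takes polynomial time. The cycle vertices together with all $r_{ij}$ and $c_{ij}$ form a vertex cover of size less than $2m^2$.

**Shape of temporal paths.** View rows and columns as subgraphs. The rows are pairwise vertex-disjoint, and so are the columns. The common vertices of a row and a column are
$$V(R_i)\cap V(C_j)=\begin{cases}\{v_i\}&\text{if } j=i,\\ \{h_i\}&\text{if } j=i+1,\\ Z_{ij}&\text{if }(i,j)\text{ is active.}\end{cases}$$
All row edges precede all column edges. Hence a *star-free* temporal path, meaning one without star edges, is a path in one row followed by a path in one column, where either part may be empty. If it starts in $R_i$ and ends in $C_j$, it *turns* from the first part to the second at a common vertex of $R_i$ and $C_j$.

A temporal path that uses the early star must begin with an edge of that star. One that uses the late star must end with an edge of that star. No terminal is incident with a star edge.

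We first check that $\mathcal G$ is a valid input and that solutions give small spanners.

**Lemma 3.3 (Completeness).** *The graph $\mathcal G$ is TC. If the system has a solution, then $\mathcal G$ has a temporal spanner with $\kappa$ edges.*

*Proof.* We claim that the two stars, the cycle, and any choice of one temporal route per active pair form a temporal spanner.

Consider two cycle vertices. The first is an end of some edge $v_ih_i$, of phase 2. The second is an end of some edge $h_{j-1}v_j$, of phase 7. If $(i,j)$ is not active, these edges share a vertex. Otherwise the chosen route leads from $v_i$ to $v_j$ in phases 3–6. In both cases the first vertex reaches the second within phases 2–7. Every inner vertex reaches $h_1$ in phase 1 and is reached from $h_2$ in phase 8, so the claim follows.

Each constraint is satisfiable on its own, so each active pair has a temporal route. Thus $\mathcal G$ is TC.

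Given a solution, choose for $(i,j)$ the route through $x_i$ and $y_j$ with $\ell=f_{ij}(x_i)$. In row $R_i$, the spanner then has the edges $v_ih_i$ and $v_ix_i$, and two more edges per active pair. This makes $2m-2$ edges. The count for columns is the same, so the total is $\kappa$. ∎

The next lemma is the reason for placing the terminals on a cycle.

**Lemma 3.4.** *Every temporal spanner of $\mathcal G$ contains both stars.*

*Proof.* Suppose a spanner omits $wh_1$ for some $w\in I$. Then its temporal paths from $w$ to the terminals are star-free. If $w$ is in no row, it reaches only the terminal of its own column, a contradiction. If $w$ is in $R_i$, its path to $v_{i+1}$ turns at $h_i$, so the row part ends with $v_ih_i$. This is the earliest edge of $R_i$, so it is the whole row part. Hence $w=v_i$, contradicting $w\in I$.

Symmetrically, suppose $h_2w$ is omitted. Then the paths from the terminals to $w$ are star-free. If $w$ is in no column, only the terminal of its own row reaches it. If $w$ is in $C_j$, the path from $v_{j-1}$ turns at $h_{j-1}$ and continues with $h_{j-1}v_j$. This is the latest edge of $C_j$, so $w=v_j$. Both cases are contradictions. ∎

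**Lemma 3.5 (Soundness).** *If $\mathcal G$ has a temporal spanner with at most $\kappa$ edges, then the system has a solution.*

*Proof.* For all $i\ne j$, fix a temporal path $P_{ij}$ from $v_i$ to $v_j$ in the spanner. It is star-free, so it turns at $h_i$ if $j=i+1$, and at some $z_{ij}^\ell$ if $(i,j)$ is active.

Let $(i,j)$ be active. In $R_i$, the vertices of $Z_{ij}$ are leaves attached to $r_{ij}$, and all other neighbors of $r_{ij}$ lie in $X_i$. The same holds in $C_j$ for $c_{ij}$ and $Y_j$. Hence $P_{ij}$ has a subpath $x,r_{ij},z_{ij}^\ell,c_{ij},y$ with $x\in X_i$ and $y\in Y_j$. As this subpath is temporal,
$$f_{ij}(x)\le\ell\le g_{ij}(y). \tag{2}$$

Fix $i$. The row parts of the paths $P_{ij}$, $j\ne i$, form a connected subgraph of $R_i$. It contains $v_i$, $h_i$, at least one vertex of $X_i$, and, for each of the $m-2$ active pairs, $r_{ij}$ and a vertex of $Z_{ij}$. It thus has at least $2m-1$ vertices and so at least $2m-2$ edges. It has more edges if it contains two vertices of $X_i$. The same count applies to each column $C_j$ and the set $Y_j$.

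By Lemma 3.4, the spanner has at most $2m(2m-2)$ edges in the $2m$ rows and columns together, and these are pairwise edge-disjoint. So every count is tight. The paths leaving $v_i$ therefore use only one vertex $x_i\in X_i$, and the paths entering $v_j$ use only one vertex $y_j\in Y_j$. By (2), these values form a solution. ∎

*Proof of Theorem 3.1.* Lemmas 3.2, 3.3, and 3.5 give a polynomial-time reduction from Clique to Minimum Temporal Spanner on happy TC graphs. The vertex cover number of the output is less than $2(k^2+k+1)^2$, so this is also a parameterized reduction. ∎

## 4 The XP-Algorithm for Vertex Cover Number

For completeness, we also prove the algorithmic result of [7]. The strategy is theirs: guess the interior of one tree per cover vertex, and then treat each remaining vertex separately. We only dispense with their tree templates.

**Theorem 4.1** ([7]). *A minimum temporal spanner of a happy TC graph with $N$ vertices and vertex cover number $d$ can be computed in time $N^{O(d^2)}$.*

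*Proof.* Find a vertex cover $D$ of size $d$ by brute force. Given numbers $\tau_c$ for $c\in D$, a *$c$-path* is a temporal path that starts at $c$ and has all labels at least $\tau_c$.

A *guess* consists of numbers $\tau_c$, each a label or $0$, and a set $F$ of at most $2d^2$ edges that contains a $c$-path to $c'$ for all $c,c'\in D$. A set $A$ of edges incident with $w\notin D$ *serves* $w$ if $F\cup A$ contains

1. for some $c\in D$, an edge $wc$ with label at most $\tau_c$, and
2. for every $c\in D$, a $c$-path to $w$.

For each guess and each $w\notin D$, find a smallest serving set $A_w$ among the at most $2^d$ possibilities, and discard the guess if there is none. Return the smallest candidate $F\cup\bigcup_w A_w$. This takes time $N^{O(d^2)}$.

Every candidate is a spanner. Each $c\in D$ has a $c$-path to every vertex, and by condition 1 every other vertex gets to some $c\in D$ by time $\tau_c$.

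Now let $S$ be a minimum spanner, and let $e_w$ be its earliest edge at $w\notin D$. Let $\tau_c$ be the largest label of an edge $e_w$ incident with $c$, or $0$ if there is none. Then $S$ has a $c$-path to every vertex. This is clear if $\tau_c=0$. Otherwise, cross the edge $e_w$ that defines $\tau_c$ and follow the temporal paths from $w$.

Grow a tree from $c$ by scanning the edges of $S$ with label at least $\tau_c$ in order of time, keeping each edge that joins a reached vertex to an unreached one. This gives a spanning tree $T_c$ whose paths from the root are $c$-paths. Delete its leaves outside $D$. Every remaining vertex outside $D$ has a child in $D$, so fewer than $2d$ edges remain. The union $F$ of these pruned trees, together with the $\tau_c$, is a guess.

For this guess, the edges of $S\setminus F$ at $w$ serve $w$. Condition 1 holds by $e_w$. Condition 2 holds because the path to $w$ in $T_c$ lies in $F$, except possibly for its last edge. These edge sets are pairwise disjoint, since $D$ is a vertex cover. So the candidate for this guess has at most $|S|$ edges. ∎

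## 5 Conclusion

The hardness of Minimum Temporal Spanner on happy graphs follows from a construction in which the relevant paths use one row and then one column. One cycle and two stars supply all other connections. We close with two questions.

1. Is the exponent $O(d^2)$ in Theorem 4.1 optimal under the Exponential Time Hypothesis?
2. As asked in [7], is the problem in XP for the feedback vertex number?

## References

[1] E. C. Akrida, L. Gąsieniec, G. B. Mertzios, and P. G. Spirakis. The complexity of optimal design of temporally connected graphs. *Theory of Computing Systems* 61(3):907–944, 2017.

[2] K. Axiotis and D. Fotakis. On the size and the approximability of minimum temporally connected subgraphs. *ICALP*, 2016. arXiv:1602.06411.

[3] J. Baligacs. Temporal cliques admit linear spanners. arXiv:2606.05156, 2026.

[4] T. Bellitto, J. Bouton Popper, and B. Escoffier. Temporal connectivity augmentation. arXiv:2502.14540, 2025.

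[5] A. Casteigts, T. Corsini, and N. Morawietz. In search of the lost tree: Hardness and relaxation of spanning trees in temporal graphs. arXiv:2312.06260.

[6] A. Casteigts, T. Corsini, and W. Sarkar. Simple, strict, proper, happy: A study of reachability in temporal graphs. arXiv:2208.01720.

[7] A. Casteigts, M. Döring, H. Molter, and M. Zehavi. Minimum temporal spanners in happy graphs. arXiv:2604.24227, 2026.

[8] R. G. Downey and M. R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. *Theoretical Computer Science* 141:109–131, 1995.

[9] R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, pages 85–103, 1972.

[10] D. Kempe, J. Kleinberg, and A. Kumar. Connectivity and inference problems for temporal networks. *Journal of Computer and System Sciences* 64(4):820–842, 2002.

[11] D. Marx and A. Sidiropoulos. The limited blessing of low dimensionality: When $1-1/d$ is the best possible exponent for $d$-dimensional geometric problems. *SoCG*, 2014.
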